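# The two-sided exit problem, Painlevé VI, and the capacity of an annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiener–Hopf factorization describes the exit of a Lévy process from a half-line. We treat a bounded interval. For every killed Lévy process with completely monotone jumps, we express the exit law and the Green function through explicit, geometrically convergent series. For the non-oscillating hypergeometric processes we sum these series in terms of one solution of the sixth Painlevé equation. This gives the Green operator of the isotropic stable process in a spherical shell. It also gives an exact formula for the Riesz capacity of a shell, including the electrostatic capacitance of a flat annular disc. Finally, we prove that this capacitance is not a classical function of the ratio of the radii.

## 1. Introduction

Kuznetsov [K] computed the Wiener–Hopf factors of the processes whose Lévy density is a positive series of exponentials, now called meromorphic processes. His aim was to obtain explicit fluctuation identities for processes with two-sided jumps. These factors solve the exit problem for a half-line. The exit problem for an interval is much harder.

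**Previous results.**

* For a general Lévy process, Fourati [F1] reduced the problem to a $2\times2$ Riemann–Hilbert problem.
* For meromorphic processes, Kuznetsov, Kyprianou and Pardo [KKP] characterized the exit law by an infinite linear system.
* Closed solutions are known when the jumps on one side are absent or have a rational transform [F2]. They are also known for stable processes [BGR, Rz] and for the Lamperti-stable processes derived from them [CKP].
* The hypergeometric processes [KP] contain the Lamperti-stable processes and the Lamperti transforms of the radial parts of isotropic stable processes [CPP]. For the latter, the one-sided problem is the exit from a ball, solved by M. Riesz and in [BGR]. The two-sided problem is the exit from a shell. To my knowledge it had no closed solution for general parameters.
* The capacitance of a flat annular disc is a classical mixed boundary value problem. Integral equations, series and asymptotic expansions are known [Sm, Co, LL]. The absence of an explicit exact representation is noted again in [GM].

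**What is new.** The main results are Theorem 2 (the Painlevé VI solution of the exit problem), Theorem 4 (the capacity of a shell) and Theorem 5 (no classical formula exists for the annular disc). Theorem 1 is the general formula behind them, and it applies to all the processes of [K]. Theorem 3 is the application to stable processes.

**Sources of the methods.** We start from Rogozin's equations, as in [KKP]. Formula (7) is of Gohberg–Semencul type, and (20) is a form of Fourati's scattering system. The cancellation of residues in Section 4 follows Borodin's method for discrete Riemann–Hilbert problems [Bo]. The same family of Painlevé solutions occurs for the hypergeometric kernel determinant [BD, Li], although we do not use that fact.

## 2. Results

Throughout, $L>0$, $\tau=e^{-L}$, and a prime means $\partial/\partial L$. We write $e_1,e_2$ for the basis of $\mathbb C^2$ and $[u,v]=u_1v_2-u_2v_1$.

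### 2.1 Completely monotone jumps

Let $X$ be a Lévy process whose Lévy density is completely monotone on each half-line. Kill it at a rate $q>0$, which also serves as the Laplace variable of the exit time. Let $S$ and $I$ be its overall supremum and infimum when started at $0$.

For imaginary $z$, write $\mathbb E e^{zX_t}=e^{-tf(z)}$, where killed paths contribute $0$. The Wiener–Hopf factorization reads

$$f(z)=\kappa(-z)\hat\kappa(z),\qquad \mathbb Ee^{-zS}=\frac{\kappa(0)}{\kappa(z)},\qquad \mathbb Ee^{zI}=\frac{\hat\kappa(0)}{\hat\kappa(z)}.\tag{1}$$

By Rogers' theorem [Rg], $S$ and $-I$ are mixtures of exponential variables. That is,

$$\frac1{\kappa(z)}=c_*+\int\frac{c(d\zeta)}{z+\zeta},\qquad \frac1{\hat\kappa(z)}=\hat c_*+\int\frac{\hat c(d\zeta)}{z+\zeta}.\tag{2}$$

Here $c_*,\hat c_*\ge0$, and $c,\hat c$ are positive measures on $(0,\infty)$ that integrate $1/\zeta$. For meromorphic processes these measures are atomic and are computed in [K, Theorem 1].

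Define

$$w(d\zeta)=e^{-\zeta L}\hat\kappa(\zeta)\,c(d\zeta),\qquad \hat w(d\zeta)=e^{-\zeta L}\kappa(\zeta)\,\hat c(d\zeta),\qquad W\phi(z)=\int\frac{\phi(\zeta)}{z+\zeta}\,w(d\zeta),\tag{3}$$

and define $\hat W$ in the same way from $\hat w$. Define column vectors $A=(A_1,A_2)$, $B=(B_1,B_2)$ and $g=(g_1,g_2)$ by

$$A_1=\sum_{n\ge0}(\hat WW)^n1,\qquad B_1=-WA_1,\qquad B_2=\sum_{n\ge0}(W\hat W)^n1,\qquad A_2=-\hat WB_2,\tag{4}$$

$$g(y)=\int A(\zeta)e^{-\zeta y}\,c(d\zeta)+\int B(\zeta)e^{-\zeta(L-y)}\,\hat c(d\zeta),\qquad 0<y<L.\tag{5}$$

Put $g=0$ outside $(0,L)$.

Let $T^+$ and $T^-$ be the first passage times above $L$ and below $0$. Each is infinite if killing comes first. Set $T=T^+\wedge T^-$ and

$$E^+(x,z)=\mathbb E_x[e^{-z(X_T-L)};\,T^+<T^-],\qquad E^-(x,z)=\mathbb E_x[e^{zX_T};\,T^-<T^+].$$

**Theorem 1.** *The series (4) converge uniformly on $(0,\infty)$, geometrically with ratio at most $\mathbb P(S>L)\,\mathbb P(I<-L)<1$. For $0<x<L$ and non-real $z$ with $\operatorname{Re}z\ge0$,*

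$$\frac{E^+(x,z)}{\kappa(z)}=\int\frac{[A(\zeta),B(z)]}{z+\zeta}e^{-\zeta(L-x)}c(d\zeta)+\int\frac{[B(\zeta),B(z)]}{z-\zeta}e^{-\zeta x}\hat c(d\zeta).\tag{6}$$

*The formula for $E^-$ follows by reflection. If $c_*=\hat c_*=0$, the Green measure $\mathbb E_x\int_0^T1_{\{X_t\in dy\}}dt$ has density*

$$G(x,y)=\int_0^x[g(y-x+v),\,g(L-v)]\,dv.\tag{7}$$

### 2.2 Hypergeometric processes

For $\gamma,\hat\gamma\in(0,1)$ and $a,\hat a\ge0$, there is a possibly killed meromorphic process [KP] with factors

$$\kappa(z)=\frac{\Gamma(z+a+\gamma)}{\Gamma(z+a)},\qquad \hat\kappa(z)=\frac{\Gamma(z+\hat a+\hat\gamma)}{\Gamma(z+\hat a)}.\tag{8}$$

Assume $\eta=a+\hat a>0$, which excludes only the oscillating case. By an Esscher transform, the Green function is $e^{(\hat a-a)(y-x)/2}$ times that of the process with $a=\hat a=\eta/2$. We therefore take $a=\hat a=\eta/2$. This process is killed, and (7) applies. It does not creep, so $G$ determines the exit law through the Ikeda–Watanabe formula.

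The case $\eta=1$ is the known Lamperti-stable case. For the remaining cases, put

$$\nu=\tfrac{\eta-1}2,\qquad \delta=\hat\gamma-\gamma,\qquad \beta=\gamma\hat\gamma+\nu(\gamma+\hat\gamma),$$

$$p_0=\frac{\Gamma(\eta+\hat\gamma)}{\Gamma(\gamma)\Gamma(\eta)},\qquad \hat p_0=\frac{\Gamma(\eta+\gamma)}{\Gamma(\hat\gamma)\Gamma(\eta)}.$$

For a function $s(L)$, write

$$K=-4\sinh^2(L/2)\,s',\qquad Y=s-\frac{\tau K}{1-\tau}.$$

**Theorem 2.** *Let $\eta>0$ and $\eta\ne1$.*

*(a) There is exactly one real-analytic function $s$ on $(0,\infty)$ such that*

$$K'^2=4\nu^2K^2-4K(K-\beta)Y+(4K+\delta^2)Y^2\tag{9}$$

*and, as $L\to\infty$, $s\to0$ and $-s'\sim p_0\hat p_0e^{-\eta L}$.*

*Equation (9) is the $\sigma$-form of Painlevé VI. Namely, let $v_1=-v_2=\delta/2$, $v_3=(\gamma+\hat\gamma)/2$, $v_4=v_3+\eta-1$ and $t=1/(1-\tau)$. Then $\sigma(t)=-s-\frac{\delta^2}4(t-\frac12)-\frac12v_3v_4$ satisfies*

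$$\sigma_t\big(t(t-1)\sigma_{tt}\big)^2+\big(2\sigma_t(t\sigma_t-\sigma)-\sigma_t^2-v_1v_2v_3v_4\big)^2=\prod_{j=1}^4(\sigma_t+v_j^2).\tag{10}$$

*(b) We have $K>0$. Define $\lambda,\hat\lambda,p,\hat p$ by*

$$\lambda=\frac{K'-\delta Y}{2K},\quad \hat\lambda=-\frac{K'+\delta Y}{2K},\quad \frac{p'}p=\lambda-\frac{1+\tau+2\delta\tau}{2(1-\tau)},\quad \hat p=-\frac{s'}p,\tag{11}$$

*with $p\sim p_0e^{-\eta L/2}$ as $L\to\infty$. Define matrices $R_1,R_0$ by*

$$zR_1+R_0=\begin{pmatrix}\tau\big(K-Y-\gamma(z+\nu+\hat\gamma)\big)&(1-\tau)\,p\,(z-\lambda)\\(1-\tau)\,\hat p\,(z-\hat\lambda)&Y-\hat\gamma(z-\nu)\end{pmatrix},\tag{12}$$

*and let $\Theta(y)=\operatorname{diag}\big(\tau(e^y-1),\,\tau e^y-1\big)$.*

*If $K(L)\ne\gamma\hat\gamma$, then the function $g$ in (7) equals $e^{y/2}\Theta(y)^{-1}H(y)$, where $H$ is the unique solution on $(0,L)$ of*

$$\frac{dH}{dy}=R_1\Big(\frac{\operatorname{adj}R_0}{\det R_1}-\Theta(y)^{-1}\Big)H,\qquad H(0+)=0,\qquad H_1(y)\sim\frac{\tau y^\gamma}{\Gamma(\gamma)}\quad(y\downarrow0).\tag{13}$$

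*The excluded values of $L$ form a discrete set, and $g(y)$ is continuous in $L$.*

In the variable $e^y$, the system (13) is Fuchsian with singular points $0,1,e^L,\infty$. The family (8) is not closed under additional killing. So Theorem 2 gives the exit position and the occupation density, while the Laplace transform of the exit time is given by the series of Theorem 1.

### 2.3 Shells

Let $d\ge2$ and $0<\alpha<2$. Let $Z$ be the process in $\mathbb R^d$ generated by $-(-\Delta)^{\alpha/2}$. Let $T_\Omega$ be its exit time from $\Omega=\{1<|\xi|<e^{L/2}\}$.

**Theorem 3.** *Let $\mathcal Y$ be a spherical harmonic of degree $\ell$. Let $G_\ell$ be the function (7) with $\gamma=\hat\gamma=\alpha/2$ and $\eta=\ell+(d-\alpha)/2$. For bounded measurable $\psi$, and $\xi\in\Omega$ with $r=|\xi|$,*

$$\mathbb E_\xi\int_0^{T_\Omega}\psi(|Z_t|)\,\mathcal Y\Big(\frac{Z_t}{|Z_t|}\Big)dt=2^{1-\alpha}\,\mathcal Y\Big(\frac\xi r\Big)\int_1^{e^{L/2}}\frac{G_\ell(2\log r,2\log\varrho)}{(r\varrho)^{(d-\alpha)/2}}\,\psi(\varrho)\,\varrho^{d-1}d\varrho.$$

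This determines the whole Green operator of the shell. Theorem 2 evaluates every $G_\ell$, apart from the Lamperti-stable case $(d,\alpha,\ell)=(3,1,0)$.

Let $C(r)$ be the capacity of $\{r\le|\xi|\le1\}\subset\mathbb R^d$ for the Riesz kernel $|\xi|^{\alpha-d}$, that is, the reciprocal of the minimal energy. Put

$$\theta_1=\frac{d-\alpha}2,\qquad\theta_2=\frac{d+\alpha}2-1.$$

With dots denoting $d/d\tau$, consider the Painlevé VI equation

$$\begin{aligned}\ddot Q={}&\frac12\Big(\frac1Q+\frac1{Q-1}+\frac1{Q-\tau}\Big)\dot Q^2-\Big(\frac1\tau+\frac1{\tau-1}+\frac1{Q-\tau}\Big)\dot Q\\&+\frac{Q(Q-1)(Q-\tau)}{2\tau^2(\tau-1)^2}\Big(\frac{\theta_1^2(\tau-1)}{(Q-1)^2}+\frac{(1-\theta_2^2)\tau(\tau-1)}{(Q-\tau)^2}\Big).\end{aligned}\tag{14}$$

**Theorem 4.** *Equation (14) has exactly one solution such that, as $\tau\downarrow0$,*

$$Q\sim\Big(\frac{\Gamma(d/2)}{\Gamma(1-\frac\alpha2)\Gamma(\frac{d+\alpha}2)}\Big)^2\tau^{(d+\alpha)/2},\qquad \frac{\tau\dot Q}Q\to\frac{d+\alpha}2.$$

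*This solution is analytic on $(0,1)$ and takes values in $(0,1)$. For $0<r<1$,*

$$\frac{C(r)}{C(0)}=\exp\Big(-\frac{d-\alpha}2\int_0^{r^2}\frac{Q(\tau)}{1-Q(\tau)}\,\frac{d\tau}\tau\Big).\tag{15}$$

*The equilibrium measure of $\overline\Omega$ has density proportional to*

$$|\xi|^{-(d+\alpha)/2}\,\big(g_2+\sqrt{Q(e^{-L})}\,g_1\big)(2\log|\xi|),$$

*where $g$ corresponds to $\gamma=\hat\gamma=1-\alpha/2$ and $\eta=(d+\alpha)/2$.*

The case $d=2$, $\alpha=1$ is the conducting annular disc in $\mathbb R^3$. There $C(0)=2/\pi$, $\theta_1=\theta_2=\frac12$ and $Q\sim4\pi^{-2}\tau^{3/2}$. Expanding (15) gives the classical small-hole series

$$\frac{C(r)}{C(0)}=1-\frac{4r^3}{3\pi^2}-\frac{8r^5}{15\pi^2}-\frac{16r^6}{27\pi^4}-\frac{92r^7}{315\pi^2}-\cdots.$$

A function is *classical* in Umemura's sense if it is built from rational functions in finitely many steps. The permitted steps are algebraic operations, differentiation, integration, solution of linear differential equations, and substitution into abelian functions. Elementary, hypergeometric, Heun and elliptic functions are all classical.

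**Theorem 5.** *Let $d=2$, and let $\alpha=1$ or $\alpha$ be irrational. Then $C(r)$ is not classical. The function $s$ of Theorem 2 with $\gamma=\hat\gamma=1-\alpha/2$ and $\eta=1+\alpha/2$ is not a classical function of $\tau$.*

## 3. Proof of Theorem 1

**Convergence.** Let $T_b$ be the first passage time above $b>0$. The strong Markov property gives

$$\mathbb E[e^{-zS};S>b]=\mathbb E[e^{-zX_{T_b}};T_b<\infty]\;\mathbb Ee^{-zS}.$$

By (1) and (2), for $\operatorname{Re}z\ge0$,

$$\mathbb E[e^{-z(X_{T_b}-b)};\,T_b<\infty]=\kappa(z)\int\frac{e^{-\zeta b}}{z+\zeta}\,c(d\zeta).\tag{16}$$

Taking $b=L$, and using the reflected identity as well, we get on $(0,\infty)$

$$W(1/\hat\kappa)\le\mathbb P(S>L)/\kappa,\qquad \hat W(1/\kappa)\le\mathbb P(I<-L)/\hat\kappa.$$

Both probabilities are less than $1$, because the process may be killed early.

By (2), $\kappa$ and $\hat\kappa$ are bounded below by positive constants and grow at most linearly. Hence $w$ and $\hat w$ integrate $\zeta^k$ for every $k\ge-1$. It follows that $\kappa\,W1$ and $\hat\kappa\,\hat W1$ are bounded. Together these bounds give the geometric convergence.

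They also show that $(A,B)$ is the unique bounded solution of

$$A=e_1-\hat WB,\qquad B=e_2-WA.\tag{17}$$

These equations extend $A$ and $B$ to $\mathbb C\setminus(-\infty,0]$. The series are holomorphic in $L$ for $\operatorname{Re}L>0$, since each term is dominated by its value at $\operatorname{Re}L$.

**Lemma 6.** *Put*

$$p=\int A_1\,dw,\qquad \hat p=\int B_2\,d\hat w,\qquad N=\begin{pmatrix}0&p\\\hat p&0\end{pmatrix},$$

*and let $E_1=\operatorname{diag}(1,0)$ and $E_2=\operatorname{diag}(0,1)$. The following hold for non-real $z$, where (19) assumes $c_*=\hat c_*=0$:*

$$[A(z),B(-z)]=1,\tag{18}$$

$$\Phi(z):=\int_0^Le^{zy}g(y)\,dy=\frac{A(z)}{\kappa(-z)}+\frac{e^{zL}B(-z)}{\hat\kappa(z)},\tag{19}$$

$$A'(z)=(zE_2+N)A(z),\qquad B'(z)=(zE_1+N)B(z).\tag{20}$$

*Proof.* We use the identity

$$\frac1{(z+\hat\zeta)(\zeta-z)}=\frac1{\zeta+\hat\zeta}\Big(\frac1{z+\hat\zeta}+\frac1{\zeta-z}\Big).$$

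Together with (17) it gives

$$[A(z),B(-z)]=1-\int\frac{[B,\,e_2-WA](\zeta)}{z+\zeta}\,\hat w(d\zeta)-\int\frac{[e_1-\hat WB,\,A](\zeta)}{\zeta-z}\,w(d\zeta).$$

Both numerators vanish by (17), which proves (18).

The same identity and (2) give

$$\frac{A(z)}{\kappa(-z)}=\int\frac{A\,dc}{\zeta-z}-\int\frac{e^{-\zeta L}B\,d\hat c}{z+\zeta},\qquad \frac{B(-z)}{\hat\kappa(z)}=\int\frac{B\,d\hat c}{z+\zeta}-\int\frac{e^{-\zeta L}A\,dc}{\zeta-z}.$$

Integrating (5) against $e^{zy}$ now proves (19).

Finally, let $\tilde A$ and $\tilde B$ be the differences between the two sides of the equations (20). They are bounded on $(0,\infty)$. Differentiate (17), using $w'=-\zeta w$ and $zW\phi=\int\phi\,dw-W(\zeta\phi)$, and likewise for $\hat w$. The constant terms cancel by the definition of $N$. What remains is $\tilde A=-\hat W\tilde B$ and $\tilde B=-W\tilde A$. By uniqueness, $\tilde A=\tilde B=0$. ∎

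**The exit law.** Fix $x\in(0,L)$ and put

$$F(\zeta)=\frac{e^{\zeta x}-E^-(x,\zeta)}{\hat\kappa(\zeta)},\qquad \hat F(\zeta)=\frac{e^{\zeta(L-x)}-E^+(x,\zeta)}{\kappa(\zeta)}.$$

Then $F\in L^1(w)$ and $\hat F\in L^1(\hat w)$. Apply (16) at time $0$, and subtract the contribution of the paths with $T^-<T^+$ by applying (16) at time $T^-$. This gives $E^+=\kappa\,WF$. Likewise $E^-=\hat\kappa\,\hat W\hat F$. Hence

$$F+\hat W\hat F=e^{\zeta x}/\hat\kappa,\qquad \hat F+WF=e^{\zeta(L-x)}/\kappa.\tag{21}$$

For non-real $z$, define the bounded functions

$$J(\zeta)=\frac{[A(\zeta),B(z)]}{z+\zeta},\qquad\hat J(\zeta)=\frac{[B(\zeta),B(z)]}{z-\zeta}.$$

Partial fractions, (17) and (18) give

$$\hat W\hat J(\zeta)=\frac{[A(-z)-A(\zeta),B(z)]}{z+\zeta}=\frac1{z+\zeta}-J(\zeta),$$

$$WJ(\zeta)=\frac{[B(z)-B(\zeta),B(z)]}{z-\zeta}=-\hat J(\zeta).$$

Integrate the two equations (21) against $J\,dw$ and $\hat J\,d\hat w$ respectively, and add. By Fubini's theorem the left side becomes

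$$\int F\,(J+\hat W\hat J)\,dw+\int\hat F\,(\hat J+WJ)\,d\hat w=WF(z).$$

This proves (6).

**The Green function.** Differentiating (6) and its reflection in $x$ gives

$$(z+\partial_x)E^+(x,z)=\kappa(z)[g(L-x),B(z)],\qquad (z-\partial_x)E^-(x,z)=\hat\kappa(z)[A(z),g(L-x)].$$

For imaginary $z\neq0$, let $u(x)=\mathbb E_x\int_0^Te^{zX_t}dt$. The strong Markov property gives

$$f(z)u(x)=e^{zx}-E^-(x,z)-e^{zL}E^+(x,-z).$$

Apply $\partial_x-z$ and use (1) and (19). The result is

$$(\partial_x-z)u=[\Phi(z),g(L-x)].$$

Since $\hat c_*=0$, we have $|u(x)|\le\mathbb P(I\ge-x)/q\to0$ as $x\downarrow0$. Therefore

$$u(x)=\int_0^xe^{z(x-v)}[\Phi(z),g(L-v)]\,dv.$$

This is the Fourier transform of (7). ∎

## 4. Proof of Theorem 2

By the beta integral, $1/\kappa$ is the Laplace transform of $e^{-\eta y/2}(1-e^{-y})^{\gamma-1}/\Gamma(\gamma)$. So $c$ and $\hat c$ are carried by the points $\zeta_n=\eta/2+n$, $n\ge0$. The masses of $w$ and $\hat w$ are

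$$w_n=p_0\frac{(1-\gamma)_n(\eta+\hat\gamma)_n}{n!\,(\eta)_n}\tau^{\zeta_n},\qquad \hat w_n=\hat p_0\frac{(1-\hat\gamma)_n(\eta+\gamma)_n}{n!\,(\eta)_n}\tau^{\zeta_n}.$$

In particular, $A$ and $B$ are meromorphic in $\mathbb C$.

Take $p,\hat p$ from Lemma 6 and put $s=-\int B_1\,d\hat w$. We will show that these are the functions in the theorem. By (4), $A_1,B_2\ge1$ on $(0,\infty)$, so $p,\hat p>0$. As $L\to\infty$ we have $s\to0$, $p\sim w_0$ and $\hat p\sim\hat w_0$.

**Step 1: a polynomial matrix.** Let $M(z)$ be the matrix with columns $A(z)$ and $B(-z)$. By (18), $\det M=1$. Put

$$\pi_1(z)=(z-\nu-\gamma)(z+\nu+\hat\gamma),\qquad\pi_2(z)=z^2-\nu^2,$$

$$\mathcal P(z)=M(z+\tfrac12)\operatorname{diag}\big(\tau\pi_1(z),\pi_2(z)\big)\,M(z-\tfrac12)^{-1}.\tag{22}$$

For a vector $v$,

$$\mathcal P(z)v=\tau\pi_1\,A(z+\tfrac12)\,[v,B(\tfrac12-z)]+\pi_2\,B(-z-\tfrac12)\,[A(z-\tfrac12),v].$$

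The only possible poles are at $\pm(\nu+n)$, $n\ge0$. These points are distinct, since $\nu>-\frac12$ and $\nu\neq0$, so the poles are at most simple. The factor $\pi_2$ removes those at $\pm\nu$.

By (17), $B(-z)$ has residue $w_nA(\zeta_n)$ at $\zeta_n$, and $A(z)$ has residue $-\hat w_nB(\zeta_n)$ at $-\zeta_n$. So the residue of $\mathcal Pv$ at $\nu+n+1$ is

$$(\tau\pi_1w_n-\pi_2w_{n+1})\,A(\zeta_{n+1})\,[v,A(\zeta_n)],$$

and the residue at $-\nu-n-1$ is

$$-(\tau\pi_1\hat w_n-\pi_2\hat w_{n+1})\,B(\zeta_n)\,[v,B(\zeta_{n+1})].$$

Both vanish, because

$$\frac{w_{n+1}}{w_n}=\tau\frac{(n+1-\gamma)(n+\eta+\hat\gamma)}{(n+1)(n+\eta)}=\tau\frac{\pi_1}{\pi_2}(\nu+n+1),\qquad \frac{\hat w_{n+1}}{\hat w_n}=\tau\frac{\pi_1}{\pi_2}(-\nu-n-1).$$

Thus $\mathcal P$ is entire.

The weights decay exponentially. Hence $M$ and $M'$ have asymptotic expansions in $1/z$, uniformly outside fixed small discs around the poles, and $M$ tends to the identity there. By the maximum principle and Liouville's theorem, $\mathcal P$ is a polynomial of degree two.

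**Step 2: its coefficients.** Equations (20) give

$$M_{11}'=pM_{21},\qquad M_{12}'=-zM_{12}+pM_{22},\qquad M_{21}'=zM_{21}+\hat pM_{11}.$$

By (17) and (18), $M_{11}=1+s/z+O(z^{-2})$ and $M_{22}=1-s/z+O(z^{-2})$. Comparing coefficients gives $s'=-p\hat p$ and

$$M_{12}=\frac pz-\frac{p'+ps}{z^2}+O(z^{-3}),\qquad M_{21}=-\frac{\hat p}z-\frac{\hat p'+\hat ps}{z^2}+O(z^{-3}).$$

In particular $K=(1-\tau)^2p\hat p/\tau>0$, and $s$ has the asymptotics stated in (a).

Write $M^\pm=M(z\pm\frac12)$. Using $\det M=1$ again, we have, up to $O(z^{-3})$,

$$M_{11}^\pm M_{22}^\mp=1-\frac{p\hat p\pm s}{z^2},\qquad M_{12}^\pm M_{21}^\mp=-\frac{p\hat p}{z^2},$$

$$M_{11}^\pm M_{12}^\mp=\frac pz-\frac{p'\mp p/2}{z^2},\qquad M_{22}^\pm M_{21}^\mp=-\frac{\hat p}z-\frac{\hat p'\pm\hat p/2}{z^2}.$$

Substitute these in (22) and keep the polynomial part. This yields

$$\mathcal P(z)=\begin{pmatrix}\tau(\pi_1+K-Y)&(1-\tau)\,p\,(z-\lambda)\\(1-\tau)\,\hat p\,(z-\hat\lambda)&\pi_2+Y\end{pmatrix},\tag{23}$$

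where

$$\lambda=\frac{p'}p+\frac{1+\tau+2\delta\tau}{2(1-\tau)},\qquad \hat\lambda=-\frac{\hat p'}{\hat p}-\frac{1+\tau-2\delta\tau}{2(1-\tau)}.$$

Note that $\lambda-\hat\lambda=K'/K$.

**Step 3: Painlevé VI.** By (22), $\det\mathcal P=\tau\pi_1\pi_2$. Since $\pi_1-\pi_2=\delta z-\beta$, comparison with (23) gives

$$Kz^2+\delta Yz-\nu^2K+(K-\beta)Y-Y^2=K(z-\lambda)(z-\hat\lambda).$$

The coefficient of $z$ gives $\lambda+\hat\lambda=-\delta Y/K$, which completes (11). Equating the discriminants of the two sides gives (9).

To obtain (10), note that $K=ds/dt$ and $Y=s-(t-1)K$. Put $\omega=K+\delta^2/4$. Then

$$\sigma_t=-\omega,\qquad t(t-1)\sigma_{tt}=K',\qquad \omega-v_3v_4=K-\beta.$$

The second bracket in (10) equals $K(K-\beta)-2\omega Y$. The right side equals $K^2\big((K-\beta)^2-4\nu^2\omega\big)$. So (10) is (9) multiplied by $-\omega$.

**Step 4: uniqueness.** Any solution with the stated asymptotics satisfies

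$$K\sim p_0\hat p_0e^{-2\nu L},\qquad Y=O(e^{-\eta L}),\qquad Y/K=O(e^{-L}).$$

By (9), $(K'/K)^2$ equals $4\nu^2$ plus a polynomial in $(Y,Y/K)$ with no constant term. Since $\nu\ne0$, for large $L$ the function $(\log K)'$ is a fixed smooth function of $(Y,Y/K)$. The asymptotics of $K$ determines the sign of the square root.

For two such solutions, let $\varepsilon(L)=\sup_{[L,\infty)}|\log(K_1/K_2)|$. We have

$$s(L)=\int_L^\infty\frac{K(l)}{4\sinh^2(l/2)}\,dl.$$

So the two values of $Y$ differ by $O(\varepsilon e^{-\eta L})$, and those of $Y/K$ differ by $O(\varepsilon e^{-L})$. Integrating $(\log K_1/K_2)'$ from infinity gives

$$\varepsilon(L)\le\text{const}\cdot(e^{-\eta L}+e^{-L})\,\varepsilon(L).$$

Hence the solutions agree for large $L$, and everywhere by analyticity.

**Step 5: the linear system.** Put $\varpi(z)=(z-\nu)(z+\nu+\hat\gamma)$. Equations (19) and (22), with $\Gamma(x+1)=x\Gamma(x)$, give

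$$\mathcal P(z)\,\Phi(z-\tfrac12)=\tau\,\varpi(z)\,\Phi(z+\tfrac12).\tag{24}$$

By (23), the matrix $R(z)=\mathcal P(z)-\varpi(z)\operatorname{diag}(\tau,1)$ is the matrix (12). Modulo $\varpi$ we have $\det R\equiv\tau\pi_1\pi_2\equiv0$. Since $\det R$ has degree at most two,

$$\det R(z)=\varpi(z)\det R_1,\qquad \det R_1=\tau(\gamma\hat\gamma-K).$$

Let $H=e^{-y/2}\Theta g$, and let $\tilde H(z)=\int e^{zy}H(y)\,dy$. Then (24) says $R(z)\Phi(z-\frac12)=\varpi(z)\tilde H(z)$. Multiply by $\operatorname{adj}R(z)$ and cancel $\varpi$:

$$\det R_1\;\Phi(z-\tfrac12)=(z\operatorname{adj}R_1+\operatorname{adj}R_0)\,\tilde H(z).$$

Hence, as distributions on the whole line,

$$\det R_1\;e^{-y/2}g=-\operatorname{adj}R_1\,\frac{dH}{dy}+\operatorname{adj}R_0\,H.$$

If $\det R_1\ne0$, this is the differential equation in (13). It also shows that $dH/dy\in L^1(\mathbb R)$. So $H$ is continuous on $\mathbb R$, and $H(0+)=0$.

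Since $A_1(\zeta_n)\to1$, formula (5) gives $g_1(y)\sim y^{\gamma-1}/\Gamma(\gamma)$. This is the normalization in (13). The residue matrix of (13) at $y=0$ is $-R_1E_1/\tau$, with eigenvalues $0$ and $\gamma\in(0,1)$. The solutions that vanish at $0$ therefore form a line, so $H$ is unique.

Finally, $K$ is analytic and non-constant, so the set $\{K=\gamma\hat\gamma\}$ is discrete. Continuity of $g(y)$ in $L$ follows from (4) and (5). ∎

## 5. Proof of Theorem 3

Let $n=d+2\ell$ and $\mathcal V(\xi)=|\xi|^\ell\mathcal Y(\xi/|\xi|)$. By Bochner's relation [SW, Chapter IV], a radial Fourier multiplier in $\mathbb R^d$ sends $\mathcal V\,\phi(|\cdot|)$ to $\mathcal V\,\phi_1(|\cdot|)$. Here $\phi_1(|\cdot|)$ is the image of $\phi(|\cdot|)$ under the same multiplier in $\mathbb R^n$. This applies to the stable semigroup $P_t$.

Multiplication by the indicator of the shell has the same intertwining property. Hence so does $(1_\Omega P_{t/2^k})^{2^k}1_\Omega$. The paths are right-continuous, and the exit times from $\Omega$ and $\overline\Omega$ agree almost surely. So, for almost every $t$, these operators converge to the killed semigroup as $k\to\infty$.

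It therefore suffices to compute the Green operator in $\mathbb R^n$ on the radial function $\phi(\varrho)=\varrho^{-\ell}\psi(\varrho)$.

In $\mathbb R^n$, run $2\log|Z|$ with the clock $\int|Z_t|^{-\alpha}dt$. By [CPP] the result is a Lévy process with exponent $2^\alpha f$, where $f$ has the factors (8) with $\gamma=\hat\gamma=\alpha/2$, $a=0$ and $\hat a=(n-\alpha)/2=\eta$. The constant is that of the identity $(-\Delta)^{\alpha/2}|\xi|^{2z}=2^\alpha f(z)|\xi|^{2z-\alpha}$.

With $x=2\log r$, the Esscher relation of Section 2.2 gives

$$\mathbb E\int_0^{T_\Omega}\phi(|Z_t|)\,dt=2^{-\alpha}\int_0^Le^{\eta(y-x)/2}\,G_\ell(x,y)\,e^{\alpha y/2}\phi(e^{y/2})\,dy.$$

Multiply by $\mathcal V(\xi)$ and substitute $\varrho=e^{y/2}$. ∎

## 6. Proof of Theorem 4

Take $\gamma=\hat\gamma=1-\alpha/2$ and $\eta=(d+\alpha)/2>1$. Put $h=(d-\alpha)/4$ and $b=h+\frac12$. Then

$$2h=\theta_1,\qquad 2\nu=\theta_2,\qquad b=\nu+\gamma,\qquad \eta+2h=d,\qquad 0<h<\eta/2.$$

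By symmetry, $B=(A_2,A_1)$, $\hat p=p$ and $\hat\lambda=-\lambda$. Define

$$D=[A(h),B(h)]=A_1(h)^2-A_2(h)^2,\qquad \rho=-\frac{A_2(h)}{A_1(h)}>0,\qquad Q=\rho^2.$$

**Step 1: the equilibrium measure.** Let $I_\alpha=(-\Delta)^{-\alpha/2}$. Its kernel is a constant multiple of $|\xi|^{\alpha-d}$, and the constant does not affect (15). The Riesz composition formula [La] states that, for $|\operatorname{Re}z|<h$,

$$I_\alpha|\xi|^{2z-\eta}=\frac{2^{-\alpha}\,\Gamma(h+z)\Gamma(h-z)}{\Gamma(\frac\eta2+z)\Gamma(\frac\eta2-z)}\,|\xi|^{2z-2h}=\frac{2^{-\alpha}f(z)}{h^2-z^2}\,|\xi|^{2z-2h}.$$

The second equality uses $\eta/2+\gamma=h+1$.

Consider the signed measure

$$\mu(d\xi)=|\xi|^{-\eta}\,[A(h),g(2\log|\xi|)]\,d\xi.$$

By (5), its density is $O(\operatorname{dist}(\xi,\partial\Omega)^{-\alpha/2})$. So $|\mu|$ gives mass $O(\varepsilon^{d-\alpha/2})$ to balls of radius $\varepsilon$, uniformly. Hence $I_\alpha\mu$ is bounded and continuous.

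Write $I_\alpha\mu(\xi)=|\xi|^{-2h}V(2\log|\xi|)$. Integrate against $|\xi|^{2z-\eta}$ with $z$ imaginary, and use Fubini's theorem and (19):

$$\int_{\mathbb R}e^{zy}V(y)\,dy=2^{-\alpha}\,\frac{\kappa(z)[A(h),A(z)]+e^{zL}\kappa(-z)[A(h),B(-z)]}{h^2-z^2}.$$

The right side is $O(|z|^{\gamma-2})$, so Fourier inversion applies. Let $0\le y\le L$.

The first term is holomorphic in the right half-plane, because its numerator vanishes at $h$. Closing the contour to the right, it contributes $0$. The second term has only the pole $-h$ in the left half-plane. Closing the contour to the left gives

$$V(y)=\frac{2^{-\alpha}\kappa(h)D}{2h}\,e^{-h(L-y)}.$$

Thus $I_\alpha\mu$ equals the constant $V_0=2^{-\alpha}\kappa(h)De^{-hL}/(2h)$ on $\overline\Omega$. By (18) and (19), the total mass of $\mu$ is

$$\mu(\Omega)=\tfrac12|S^{d-1}|\,[A(h),\Phi(h)]=\tfrac12|S^{d-1}|\,e^{hL}/\kappa(h)>0.$$

Let $\mu_e$ be the equilibrium probability measure of $\overline\Omega$. By Frostman's theorem [La], its potential equals $1/\operatorname{Cap}(\overline\Omega)$ almost everywhere on $\Omega$. Computing the mutual energy of $\mu$ and $\mu_e$ in two ways gives

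$$V_0=\mu(\Omega)/\operatorname{Cap}(\overline\Omega).$$

Hence $D>0$, and so $0<Q<1$. Moreover $\mu-\mu(\Omega)\mu_e$ has zero energy, so it vanishes. This proves the formula for the equilibrium density.

We have shown that $\operatorname{Cap}(\overline\Omega)$ is a constant times $e^{2hL}/D$. Scaling by $r=e^{-L/2}$ multiplies capacity by $e^{-2hL}$. As $L\to\infty$, we have $D\to1$ and $C(r)\to C(0)$. Therefore $C(r)/C(0)=1/D$.

At $z=h$, equation (20) reads $A_1'=pA_2$ and $A_2'=pA_1+hA_2$. Consequently

$$\frac{D'}D=-\frac{2hQ}{1-Q},\qquad \rho'=h\rho-p(1-Q).\tag{25}$$

Integrating the first equation from infinity proves (15).

**Step 2: the equation for $Q$.** Since $\pi_1(b)=0$, formula (22) gives $\mathcal P(b)A(h)=0$. Put $m=(1-\tau)p/\rho$, so that $\tau K=m^2Q$. By (23), the two rows of this relation are

$$m^2Q-\tau Y=mQ(b-\lambda),\qquad m(b+\lambda)=b^2-\nu^2+Y.$$

Eliminating $Y$ gives

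$$(\tau-Q)\,m\lambda=m^2Q-bm(\tau+Q)+\tau(b^2-\nu^2).$$

By (11) and (25), $m'/m=\lambda-b+(1-Q)m/(1-\tau)$. We obtain the closed system

$$Q'=2hQ-\frac{2Q(1-Q)m}{1-\tau},\qquad m'=\frac{\tau\big((m-b)^2-\nu^2\big)}{\tau-Q}+\frac{\tau-Q}{1-\tau}\,m^2.\tag{26}$$

Here $Q\not\equiv\tau$, by the asymptotics in Step 3.

Substitute $m=\gamma+(Q-\tau)\chi$, and use $2\gamma=2h+1-2\nu$. Then (26) becomes

$$\tau(\tau-1)\dot Q=2Q(Q-1)(Q-\tau)\chi+2hQ(Q-\tau)+(1-2\nu)Q(Q-1),$$

$$\tau(\tau-1)\dot\chi=-\big(3Q^2-2(1+\tau)Q+\tau\big)\chi^2-\big(2h(2Q-\tau)+(1-2\nu)(2Q-1)\big)\chi-\gamma^2.$$

By [O], equation (14) is equivalent to the system $\dot Q=\partial_\chi\mathcal H$, $\dot\chi=-\partial_Q\mathcal H$, where

$$\begin{aligned}\tau(\tau-1)\mathcal H={}&Q(Q-1)(Q-\tau)\chi^2-\big(\theta_1Q(Q-\tau)+(\theta_2-1)Q(Q-1)\big)\chi\\&+\tfrac14(\theta_1+\theta_2-1)^2(Q-\tau).\end{aligned}\tag{27}$$

Our system is this one with $\theta_1$ replaced by $-\theta_1$. That replacement does not change (14).

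**Step 3: asymptotics and uniqueness.** By (4), as $\tau\downarrow0$,

$$\rho\sim\frac{w_0}{h+\eta/2}=\frac{2p_0}d\,\tau^{\eta/2}.$$

This gives the stated constant. Also $m\to h+\eta/2$, so (26) gives $\tau\dot Q/Q\to\eta$.

For any solution of (14) with these asymptotics, put $v=\sqrt{Q/\tau}$, regarded as a function of $L$. Then $v$ and $v'$ are $O(e^{-\nu L})$, where $\nu>0$. Equation (14) takes the form

$$v''=\nu^2v+\mathcal R(\tau,v,v'),$$

where $\mathcal R$ is analytic near the origin and vanishes there to second order.

The difference of two such solutions satisfies a linear equation $u''=\nu^2u+a_0u+a_1u'$, with $a_0$ and $a_1$ exponentially small. By Levinson's theorem, this equation has a basis of solutions asymptotic to $e^{\pm\nu L}$. The difference is $o(e^{-\nu L})$, so it is zero. ∎

## 7. Proof of Theorem 5

We use the following case of Watanabe's classification of the classical solutions of Painlevé VI [W].

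> Let $\theta_1,\theta_2\ge0$ and $\theta_1+\theta_2\le1$. Suppose that $(Q,\chi)$ solves the Hamiltonian system (27), that $Q$ is not algebraic, and that $\chi\not\equiv0$. Then $Q$ is not classical.

These parameters lie in the closed fundamental alcove of the affine Weyl group. There the only transcendental classical solutions are the Riccati families $\chi\equiv0$ and $Q\equiv0,1,\tau,\infty$.

For $d=2$ we have $\theta_1=1-\alpha/2$ and $\theta_2=\alpha/2$, so the statement applies. Let $\chi$ be the momentum associated with our $Q$ by (27). If $\chi\equiv0$, then $\tau\dot Q=\theta_1Q$. This contradicts $\tau\dot Q/Q\to1+\alpha/2$.

It remains to show that $Q$ is not algebraic. For irrational $\alpha$, this follows from $Q\sim\text{const}\cdot\tau^{1+\alpha/2}$.

Let $\alpha=1$, and suppose that $Q$ is algebraic. By (15), the derivative of $\log C$ has a Puiseux expansion at $r=1$. So, as $r\uparrow1$, either $\log C(r)$ stays bounded, or $|\log C(r)|\ge c\,|\log(1-r)|$ for some $c>0$.

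The first alternative fails. Capacity is continuous along decreasing sequences of compact sets, and a circle has zero capacity for the kernel $|\xi|^{-1}$. Hence $C(r)\to0$.

The second alternative also fails. The uniform probability measure on the annulus gives mass $O\big(\min(\varepsilon,\varepsilon^2/(1-r))\big)$ to discs of radius $\varepsilon$. Its energy is therefore $O(|\log(1-r)|)$, and so $|\log C(r)|=O(\log|\log(1-r)|)$.

Thus $Q$ is not algebraic, and by Watanabe's theorem it is not classical.

By (15), $Q$ is a rational function of $r$ and $\frac{d}{dr}\log C$. Hence $C$ is not classical. The second row of $\mathcal P(b)A(h)=0$ gives

$$Q=\frac{\tau K\,(b+\lambda)^2}{(b^2-\nu^2+Y)^2},$$

which is rational in $\tau,s,s',s''$. Hence $s$ is not classical either. ∎
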